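\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\DMT}{\op{MTDer}}
\newcommand{\PMT}{\op{MTPer}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Hot}{\op{Hot}^{\mathrm b}}
\newcommand{\Der}{\op{Der}^{\mathrm b}}
\newcommand{\Real}{\op{Real}}
\newcommand{\fin}{\op{fin}}
\newcommand{\pt}{\op{pt}}
\newcommand{\SMod}{\text{-}\mathrm{SMod}^{\mathbb Z}_{\mathrm{ev}}}
\newcommand{\un}{\mathbf 1}
\newcommand{\tw}[1]{\langle #1\rangle}
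\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathscr T}
\newcommand{\sira}{\xrightarrow{\ \sim\ }}

\begin{document}
\title[From Tate motives to Soergel modules]{A short route from stratified Tate motives to Soergel modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14M15, 17B10}
\keywords{mixed Tate motives, weight structures, Soergel modules, category $\mathcal O$}

\begin{abstract}
Soergel and Wendt identified the stratified mixed Tate motives on a partial flag variety with the bounded homotopy category of even Soergel modules. We give a simpler proof. The main step is the full faithfulness of hypercohomology in weight zero. We deduce it from the two localization triangles of the base point, which make every Bott--Samelson motive both a quotient and a subobject of a sum of twists of the constant motive. Contracting torus actions, cycle classes of strata and dimension formulas are not needed. The accompanying theorems on weight structures, tilting and perverse motives are reproved as well.
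\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The graded category $\mathcal O$ of Beilinson, Ginzburg and Soergel \cite{BGS} has a natural model in algebraic geometry. Soergel and Wendt \cite{SW} showed that the motives on a flag variety which are mixed Tate along the Bruhat cells admit the description
$$
\DMT_{(B)}(G/P)\;\cong\;\Hot\bigl(\op{H}^*(G/P)\SMod\bigr)
$$
by complexes of Soergel modules. Most steps towards this equivalence are formal. The exception is the motivic form of Soergel's Erweiterungssatz, which says that hypercohomology $\HH$ is fully faithful on motives of weight zero. The purpose of this paper is to show that this step is almost formal too.

Here is the argument. Call a motive free if it is a finite sum of objects $\un(n)[2n]$, and $*$-even or $!$-even if its $*$- or $!$-restrictions to the cells are free. The skyscraper $M$ at the base point of $G/B$ sits in two localization triangles
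$$
K\to L\to M\to,\qquad\qquad M\to I\to Q\to,
$$
with $L,I$ free, $K$ $*$-even and $Q$ $!$-even. These three properties survive direct and inverse images along $G/B\to G/P$. Hence every Bott--Samelson motive has two such triangles. The second one shows that $\HH$ is faithful on morphisms from any $*$-even motive to a Bott--Samelson motive. Applied to $K$ in the first one, this faithfulness shows that $\HH$ is full.

We now place this among the existing proofs. The proofs by comparison of dimensions \cite{So90,So00} require a separate computation of morphisms between Soergel modules. The geometric proof is Ginzburg's \cite{Gi91}. It first uses contracting $\mathbb G_{\mathrm m}$-actions to show that cohomology surjects onto stalks. It then runs an induction over the strata, analysing at each step the kernel, image and cokernel of the cohomology class attached to an open cell. In \cite[Sections 7 and 8]{SW} this is carried over to motives, together with Springer's contraction lemma \cite{Sp}. Versions for other sheaf theories are in \cite{BY,AR,EK,Gi25}. Section~\ref{sec:ff} below replaces both halves of that argument.

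The pattern of our proof is borrowed from the other side of Koszul duality, where the role of the constant motive is played by the projective-injective module of category $\mathcal O$. K\"onig, Slung{\aa}rd and Xi \cite{KSX} derive Soergel's Struktursatz from two-step resolutions by projective-injective modules, and Mazorchuk and Stroppel \cite[Proposition 50]{MS} obtain such resolutions by applying translation functors to one exact sequence. A related short proof for tilting sheaves is \cite[2.1]{BBM}. What seems to be new is the use of this pattern directly on pure objects, where the initial sequences are just localization triangles. Outside Section~\ref{sec:ff} we only streamline known arguments: those of Bondarko \cite{Bo} for weights, of \cite{So00,JMW,SW,EK} for Bott--Samelson objects, of \cite{Ri,Ke,BK} for tilting and of \cite[3.2]{BGS} for projectives.

\subsection{Weight structures and Soergel modules}
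The terminology is recalled in Section~\ref{sec:dmt}. The two \emph{standard examples} of motivic triangulated categories are rational (\'etale or Beilinson) motives over a finite field and modules over semisimplified Hodge cohomology over $\mathbb C$. The following two statements are \cite[Theorems 1 and 2]{SW}.

\begin{mainthm}\label{thm:1}
Let $\sT$ be a motivic triangulated category over a field $k$ which satisfies the weight condition, and let $(X,\cS)$ be an affinely Whitney--Tate stratified variety.
\begin{enumerate}
\item There is exactly one weight structure on $\DMT_\cS(X)$ for which all restrictions $j_s^*$ to strata preserve non-positive weights and all $j_s^!$ preserve non-negative weights. It is the restriction of the weight structure of $\sT$.
\item Suppose in addition that $\sT$ satisfies the grading condition, that all objects of weight zero are pointwise pure, and that $\DMT_\cS(X)$ has a dg enhancement. The last assumption holds if it is a full triangulated subcategory of a localization of the derived category of an abelian category. Then the tilting functor is an equivalence
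$$\Hot(\DMT_\cS(X)_{w=0})\sira\DMT_\cS(X).$$
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:2}
Let $\sT$ satisfy the weight condition. Let $G$ be a split reductive group over $k$, with parabolic and Borel subgroups $P\supset B$.
\begin{enumerate}
\item The stratification of $G/P$ by $B$-orbits is Whitney--Tate. The heart of $\DMT_{(B)}(G/P)$ consists of the direct summands of finite sums of objects $E(n)[2n]$, where $E$ is the motive of a Bott--Samelson resolution of a Schubert variety. All these objects are pointwise pure.
\item In both standard examples, hypercohomology is an equivalence
$$\DMT_{(B)}(G/P)_{w=0}\sira \op{H}^*(G/P)\SMod,$$
and it extends to an equivalence of triangulated categories
$$\DMT_{(B)}(G/P)\sira\Hot\bigl(\op{H}^*(G/P)\SMod\bigr).$$
\end{enumerate}
\end{mainthm}

\subsection{Perverse t-structures}
For completeness we also prove the results of \cite[Theorems 3 and 4]{SW}, which link these categories to representation theory. The proofs of Theorems~\ref{thm:1} and~\ref{thm:2} do not depend on this part.

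\begin{mainthm}\label{thm:3}
Let $\sT$ be a standard example and $(X,\cS)$ an affinely Whitney--Tate stratified variety.
\begin{enumerate}
\item The category $\PMT_\cS(X)$ of perverse mixed Tate motives has enough projectives, and tilting gives an equivalence $\Der(\PMT_\cS(X))\sira\DMT_\cS(X)$.
\item Over a finite field, the $\ell$-adic realization
$$\PMT_\cS(X;\mathbb Q_\ell)\to\op{Perv}_\cS(X\times_k\bar k;\mathbb Q_\ell)$$
is a degrading functor. Over $\mathbb C$, the Hodge realization, the Riemann--Hilbert correspondence and localization give a degrading functor $\PMT_{(B)}(G/B)\to\mathcal O_0$.
\end{enumerate}
\end{mainthm}

\subsection{Structure of the paper}
Section~\ref{sec:dmt} fixes the setting and Section~\ref{sec:weights} constructs the weight structure. Its heart on flag varieties is determined in Section~\ref{sec:bs}. Section~\ref{sec:ff} contains the new proof of full faithfulness, and Section~\ref{sec:tilt} completes Theorems~\ref{thm:1} and~\ref{thm:2}. Perverse motives are treated in Section~\ref{sec:perv}, and the tilting functor in Appendix~\ref{app}. We take definitions from \cite{SW}, but use none of the results proved there.

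\subsection{Conventions}
Varieties are separated $k$-schemes of finite type, and $\fin$ denotes the map to $\pt=\op{Spec}k$. We write $\Hom$ for groups of morphisms and $\un$ for tensor units. The \emph{twists} of $M$ are the objects $M\tw n=M(n)[2n]$, while the $M(n)$ are its \emph{Tate twists}.

For classes $\mathcal A,\cB$ in a triangulated category, $\mathcal A*\cB$ is the class of those $M$ which fit into a distinguished triangle $A\to M\to B\to$ with $A\in\mathcal A$ and $B\in\cB$. This operation is associative \cite[1.3.10]{BBD}. An object is \emph{filtered} by $\mathcal A$ if it is zero or lies in some $\mathcal A*\dots*\mathcal A$. Generating a triangulated category never involves taking summands.

\section{Stratified mixed Tate motives and even motives}\label{sec:dmt}

In this section we recall the setting and record the three properties of even motives on which everything else rests.

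Let $\sT$ be a motivic triangulated category over $k$ \cite[Definition 2.4.45]{CD}, with its six functors as listed in \cite[2.1]{SW}. We use the adjunctions, base change, the projection formula, the localization triangles and homotopy invariance. We also use $f_!=f_*$ for $f$ proper and $f^!=f^*\tw r$ for $f$ smooth of relative dimension $r$. In particular $p_*\un=\un$ and $p_!\un=\un\tw{-r}$ for a trivial $\mathbb A^r$-bundle $p$.

For smooth $Y$, let $\DMT(Y)\subset\sT(Y)$ be the triangulated subcategory generated by the $\un(n)$. By homotopy invariance $\fin^*:\DMT(\pt)\to\DMT(\mathbb A^r)$ is an equivalence, and the stalk at any rational point is an inverse.

A weight structure on a triangulated category $\mathcal C$ is a pair of summand-closed classes $\mathcal C_{w\le0},\mathcal C_{w\ge0}$ such that, with $\mathcal C_{w\le a}=\mathcal C_{w\le 0}[a]$ and $\mathcal C_{w\ge a}=\mathcal C_{w\ge 0}[a]$,
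$$
\mathcal C_{w\le0}\subset\mathcal C_{w\le1},\quad \mathcal C_{w\ge1}\subset\mathcal C_{w\ge0},\quad
\Hom(\mathcal C_{w\le0},\mathcal C_{w\ge1})=0,\quad \mathcal C=\mathcal C_{w\le0}*\mathcal C_{w\ge1}.
$$
It follows that $\mathcal C_{w\le0}$ and $\mathcal C_{w\ge1}$ are each other's orthogonals, so they are closed under extensions. The heart is $\mathcal C_{w=0}=\mathcal C_{w\le0}\cap\mathcal C_{w\ge0}$.

\begin{convention}
We always assume the \emph{weight condition}: the constructible objects of each $\sT(Y)$ carry a weight structure, the $\un\tw n$ have weight zero for smooth $Y$, the functors $f^*,f_!$ preserve non-positive weights, and $f_*,f^!$ preserve non-negative weights.

The \emph{grading condition} asks that $\DMT(\pt)$ be the bounded derived category of finite-dimensional graded vector spaces over the coefficient field $\KK$. Thus its objects are finite sums of objects $\un(n)[a]$, and $\Hom(\un,\un(n)[a])$ is $\KK$ for $n=a=0$ and zero otherwise.

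The standard examples satisfy both conditions, by \cite{He,Qu} and by \cite{Dre}. They have infinite direct sums and, being constructed from complexes of sheaves, $\KK$-linear dg enhancements.
\end{convention}

An \emph{affine stratification} of $X$ is a finite partition into locally closed subvarieties $j_s:X_s\hookrightarrow X$, $s\in\cS$, such that $X_s\cong\mathbb A^{d_s}$ and closures of strata are unions of strata. Put $\Delta_s=j_{s!}\un$ and $\nabla_s=j_{s*}\un$. By base change, $j_t^*\Delta_s$ and $j_t^!\nabla_s$ are $\un$ for $t=s$ and zero otherwise. Hence
\begin{equation}\label{eq:orth}
\Hom(\Delta_s,\nabla_t(n)[a])=\begin{cases}\Hom_{\sT(\pt)}(\un,\un(n)[a])& s=t,\\ 0& s\ne t.\end{cases}
\end{equation}
Repeated use of the localization triangles shows that
\begin{equation}\label{eq:dev}
\text{every $M$ is filtered by the $j_{s!}j_s^*M$, and also by the $j_{s*}j_s^!M$.}
\end{equation}
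If $X_t$ is an open stratum and $i:Z\hookrightarrow X$ its complement, there is a triangle
\begin{equation}\label{eq:open}
i_*i^*\nabla_t[-1]\to\Delta_t\to\nabla_t\to.
\end{equation}

By \eqref{eq:dev}, the twists of the $\Delta_s$ generate the triangulated category of all $M$ with $j_s^*M\in\DMT(X_s)$ for every $s$. The twists of the $\nabla_s$ generate the analogous category for $j_s^!$. The stratification is \emph{Whitney--Tate} if the second category is contained in the first. They are then equal, by \eqref{eq:open} and induction on the number of strata, and are denoted $\DMT_\cS(X)$. An object $M$ of it is \emph{pointwise pure} if all $j_s^*M$ and $j_s^!M$ have weight zero.

Summands will be formed in $\DMT_\cS(X)$. They may equally be formed in $\sT(X)$ whenever $\DMT(\pt)$ is closed under summands in $\sT(\pt)$, for instance under the grading condition.

\begin{definition}
A motive is \emph{free} if it is a finite direct sum of twists of $\un$. A motive $M$ on an affinely stratified variety is \emph{$*$-even} if all $j_s^*M$ are free, and \emph{$!$-even} if all $j_s^!M$ are free.
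\end{definition}

\begin{lemma}\label{lem:even}
Let $X$ be affinely stratified.
\begin{enumerate}
\item A motive is $*$-even if and only if it is filtered by twists of the $\Delta_s$. It is $!$-even if and only if it is filtered by twists of the $\nabla_s$.
\item If $M$ is $*$-even, then $\fin_!M$ is free.
\item Under the grading condition, $\Hom(M,N[a])=0$ for $M$ $*$-even, $N$ $!$-even and $a\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a smooth variety free motives have weight zero, so extensions between them split. With \eqref{eq:dev} this gives (1). Then (2) follows from $\fin_!\Delta_s=\un\tw{-d_s}$, and (3) from \eqref{eq:orth}.
\end{proof}

\section{The weight structure}\label{sec:weights}

In this section we prove Theorem~\ref{thm:1}(1) and show how to recognize the heart. Let $(X,\cS)$ be affinely Whitney--Tate stratified. Write $\cD=\DMT_\cS(X)$, and let $\cD_{w\le a}$ and $\cD_{w\ge a}$ consist of those objects of $\cD$ which have these weights in $\sT(X)$.

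\begin{proof}[Proof of Theorem~\ref{thm:1}(1)]
The only axiom not inherited from $\sT(X)$ is that the class $\mathcal E=\cD_{w\le0}*\cD_{w\ge1}$ is all of $\cD$. Every extension in $\cD_{w\ge1}*\cD_{w\le0}$ splits, so $\mathcal E*\mathcal E\subset\mathcal E$.

Take $t$ and $i$ as in \eqref{eq:open}. Since $i_*=i_!$ preserves weights, induction on the number of strata gives $i_*\DMT_\cS(Z)\subset\mathcal E$. Every object of $\cD$ is filtered by this class and the objects $\Delta_t\tw n[a]$. For $a\le0$ the latter lie in $\cD_{w\le0}$. For $a\ge1$ they lie in $i_*\DMT_\cS(Z)*\cD_{w\ge1}$ by \eqref{eq:open}. Thus $\mathcal E=\cD$.

By \eqref{eq:dev} and the weight condition, $M\in\cD_{w\le0}$ if and only if all $j_s^*M$ have weights $\le0$, and $M\in\cD_{w\ge0}$ if and only if all $j_s^!M$ have weights $\ge0$. So a second weight structure $w'$ as in the theorem has $\cD_{w'\le0}\subset\cD_{w\le0}$ and $\cD_{w'\ge0}\subset\cD_{w\ge0}$. Passing to orthogonals gives the opposite inclusions.
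\end{proof}

\begin{lemma}\label{lem:heart}
The heart $\cD_{w=0}$ generates $\cD$. If a class $\cB\subset\cD_{w=0}$ is closed under finite sums and generates $\cD$, then every object of the heart is a summand of an object of $\cB$.
\end{lemma}

\begin{proof}
Each $M\in\cD$ is filtered by shifted twists of the $\Delta_s$, and also of the $\nabla_s$. So its weights lie in a finite interval $[a,b]$. If $a<b$, choose a triangle $M'\to M\to M''\to$ with $M'\in\cD_{w\le a}$ and $M''\in\cD_{w\ge a+1}$. By rotating it we see that $M'$ has weight $a$ and that $M''$ has weights in $[a+1,b]$. Induction on $b-a$ gives the first claim.

Now let $M\in\cD_{w=0}$. It is filtered by shifts of objects of $\cB$. Extensions in $\cB[b]*\cB[a]$ split for $a\le b$, so we may sort the factors and get $M\in\cD_{w\le-1}*\cB*\cD_{w\ge1}$. As $\Hom(M,\cD_{w\ge1})=0$, there is a split epimorphism onto $M$ from an object of $\cD_{w\le-1}*\cB$. As $\Hom(\cD_{w\le-1},M)=0$, it factors through an object of $\cB$.
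\end{proof}

\section{Bott--Samelson motives and the heart}\label{sec:bs}

In this section we prove Theorem~\ref{thm:2}(1); the grading condition is still not needed. For any parabolic $P\supset B$, the projection $\pi:G/B\to G/P$ is smooth and proper. By the Bruhat decomposition \cite{Bor}, it maps each cell $X_x$ onto a cell $X_y$ by a trivial $\mathbb A^r$-bundle $p$.

\begin{lemma}\label{lem:pi}
The functors $\pi_*$ and $\pi^*$ preserve $*$-even motives and $!$-even motives.
\end{lemma}

\begin{proof}
We have $\pi_*\Delta_x=\pi_!\Delta_x=\Delta_y\tw{-r}$ and $\pi_*\nabla_x=\nabla_y$, so Lemma~\ref{lem:even}(1) settles $\pi_*$. For $\pi^*$, which is a twist of $\pi^!$, use $j_x^*\pi^*=p^*j_y^*$ and $j_x^!\pi^!=p^*j_y^!\tw r$.
\end{proof}

Let $\delta$ be the direct image of $\un$ from the one-point cell of $G/B$. For a simple reflection $\sigma$, let $\pi_\sigma:G/B\to G/P_\sigma$ be the projection for the corresponding minimal parabolic, and put $\theta_\sigma=\pi_\sigma^*\pi_{\sigma*}$. The \emph{Bott--Samelson motives} on $G/P$ are the objects
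$$
E(\sigma_1,\dots,\sigma_m)=\pi_*\theta_{\sigma_m}\cdots\theta_{\sigma_1}\delta .
$$
The Bott--Samelson variety of a word is the fibre product over $G/P_{\sigma_m}$ of $G/B$ with the variety of the word shortened by its last letter. By proper base change, $E(\sigma_1,\dots,\sigma_m)$ is therefore the direct image of $\un$ from this variety.

For each cell $X_y\subset G/P$, choose a reduced word for the shortest Weyl group element representing it, and call the resulting motive $E_y$. The Bott--Samelson variety of this word resolves $\overline{X_y}$, isomorphically over $X_y$ \cite{De}. So $E_y$ is supported on $\overline{X_y}$ and $j_y^*E_y=j_y^!E_y=\un$.

\begin{proof}[Proof of Theorem~\ref{thm:2}(1)]
All Bott--Samelson motives are $*$-even and $!$-even by Lemma~\ref{lem:pi}. Hence the cone of $\Delta_y\to E_y$ is filtered by twists of objects $\Delta_z$ with $d_z<d_y$. By induction on $d_y$, the twists of the $E_y$ generate the same triangulated category as the twists of the $\Delta_y$. Using $E_y\to\nabla_y$ instead, we see that they also generate the same category as the twists of the $\nabla_y$. Thus the stratification is Whitney--Tate, and the twists of the $E_y$ generate $\DMT_{(B)}(G/P)$.

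Twists of Bott--Samelson motives are pointwise pure, hence of weight zero, and pointwise purity passes to sums and summands. Now apply Lemma~\ref{lem:heart} to the finite sums of twists of the $E_y$.
\end{proof}

\section{Full faithfulness via free motives}\label{sec:ff}

In this section we assume the grading condition and show that hypercohomology is fully faithful on the heart. For a motive $M$ on a variety $X$, put
$$
\HH M=\bigoplus_n\Hom(\un,M\tw n)=\HH(\fin_*M),
$$
with the $n$-th summand in degree $2n$. By composition, this is a graded module over $\op{H}X=\HH\un_X$. On a point, $\HH$ identifies free motives with finite-dimensional evenly graded vector spaces.

Let $X$ be proper and affinely stratified, and let $K$ be $*$-even. Then $\fin_*K$ is free by Lemma~\ref{lem:even}(2), so $\HH(K[a])=0$ for $a\ne0$. In particular, on $*$-even motives $\HH$ agrees with the bigraded hypercohomology of \cite{SW}, and
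\begin{equation}\label{eq:onto}
\HH L\to\HH M\text{ is surjective for every triangle }K\to L\to M\to.
\end{equation}

\begin{definition}
A \emph{cover} of $M$ is a triangle $K\to L\to M\to$ in which $L$ is free and $K$ is $*$-even. A \emph{hull} of $N$ is a triangle $N\to I\to Q\to$ in which $I$ is a finite sum of twists of $\omega=\fin^!\un$ and $Q$ is $!$-even.
\end{definition}

\begin{theorem}\label{thm:ff}
Let $X$ be proper and affinely stratified. If $M$ is $*$-even and has a cover, and $N$ has a hull, then $\HH$ is a bijection from $\Hom(M,N)$ to the space of degree-preserving $\op{H}X$-linear maps $\HH M\to\HH N$.
\end{theorem}

\begin{proof}
We first show that $\HH$ is injective on $\Hom(K,N)$ for \emph{every} $*$-even $K$. Let $f:K\to N$ satisfy $\HH f=0$, and let $g:K\to\omega\tw n$ be a component of its composite with $N\to I$. Then $\HH g=0$. Since $\fin_*K$ is free, this means that $\fin_!g=\fin_*g$ is zero. So the morphism $\fin_!K\to\un\tw n$ adjoint to $g$ is zero, and $g=0$. Therefore $f$ factors through $Q[-1]$, and $f=0$ by Lemma~\ref{lem:even}(3).

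Taking $K=M$ gives the injectivity in the theorem. For surjectivity, let $K\to L\xrightarrow{p}M\to$ be a cover and let $\varphi:\HH M\to\HH N$ be given. The module $\HH L$ is free on the summands of $L$, so $\varphi\circ\HH p=\HH h$ for some $h:L\to N$. The composite of $h$ with $K\to L$ is killed by $\HH$, hence is zero by the first paragraph. So $h=f\circ p$ for some $f:M\to N$. As $\HH p$ is surjective by \eqref{eq:onto}, we get $\HH f=\varphi$.
\end{proof}

To construct covers and hulls on flag varieties, we need the Leray--Hirsch theorem for $\pi:G/B\to G/P$. We include a proof.

\begin{lemma}\label{lem:LH}
The motive $\pi_*\un$ is free.
\end{lemma}

\begin{proof}
The fibre $F=P/B$ is a closed union of cells. Applying \eqref{eq:onto} to its localization triangle, we see that $\op{H}(G/B)\to\op{H}F$ is surjective. Choose homogeneous classes $c_i\in\op{H}(G/B)$ which restrict to a basis of $\op{H}F$. They define a morphism $\phi:\bigoplus_i\un\tw{-n_i}\to\pi_*\un$.

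By base change, the stalk of $\phi$ at a point $gP$, $g\in G(k)$, is the morphism to $\fin_*\un_{gF}$ given by the restrictions of the $c_i$ to $gF$. It is invertible for $g=1$, because $\fin_*\un_F$ is free. If $g$ is a product of elements of root subgroups, then translation by $g$ is $\mathbb A^1$-homotopic to the identity and so fixes the $c_i$. Hence the stalk at $gP$ is invertible too. Every Weyl group element is represented by such a product, so every cell contains such a point. The cone of $\phi$ is mixed Tate along the cells and has a zero stalk on each of them, so it is zero.
\end{proof}

\begin{proposition}\label{prop:cover}
Every Bott--Samelson motive has a cover and a hull. Consequently $\HH$ is a fully faithful functor from $\DMT_{(B)}(G/P)_{w=0}$ to graded $\op{H}(G/P)$-modules.
\end{proposition}

\begin{proof}
Flag varieties are smooth, so $\omega$ is a twist of $\un$, and the sums of twists of $\omega$ are just the free motives. Let $u$ be the inclusion of the complement of the one-point cell in $G/B$. The localization triangles
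$$
u_!u^*\un\to\un\to\delta\to,\qquad\qquad\delta\to\omega\to u_*u^!\omega\to
$$
are a cover and a hull of $\delta$. By Lemmas~\ref{lem:pi} and~\ref{lem:LH}, the functors $\pi_{\sigma*}$, $\pi_\sigma^*$ and $\pi_*$ preserve free, $*$-even and $!$-even motives. So they carry covers to covers and hulls to hulls.

Theorem~\ref{thm:ff} now applies to twists of Bott--Samelson motives. Its conclusion passes to finite sums and summands, hence to the whole heart by Theorem~\ref{thm:2}(1).
\end{proof}

\begin{remark}
Theorem~\ref{thm:ff} also implies Ginzburg's general criterion, as stated in \cite[Theorem 8.4]{SW}. There $M$ is $*$-even with all $\HH M\to\HH j_{s*}j_s^*M$ surjective, and $N$ is $!$-even with all $\HH j_{s!}j_s^!N\to\HH N$ injective. These hypotheses say that $\fin^*\fin_*M\to M$ becomes a split epimorphism under each $j_s^*$, and that $N\to\fin^!\fin_!N$ becomes a split monomorphism under each $j_s^!$. Completing these two morphisms to triangles gives a cover and a hull.
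\end{remark}

\section{Tilting and Soergel modules}\label{sec:tilt}

In this section we finish the proofs of the first two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:1}(2)]
Under the grading condition, the objects of weight zero in $\DMT(X_s)$ are the free ones. So all objects of the heart are $*$-even and $!$-even. By Lemma~\ref{lem:even}(3), $\Hom(M,N[a])=0$ for $M,N$ in the heart and $a\ne0$. The heart generates by Lemma~\ref{lem:heart}, and Proposition~\ref{prop:tilt} applies.
\end{proof}

Now let $\sT$ be a standard example. The ring $\op{H}(G/P)$ is the rational Chow ring in the first example and the complex cohomology ring in the second. In either case it is identified, compatibly with pullback, with the cohomology ring $\op{H}^*(G/P)$ of the complex flag manifold with coefficients in $\KK$, cf.\ \cite{De}. Put $C=\op{H}^*(G/B)$ and $C^\sigma=\op{H}^*(G/P_\sigma)$. The category $\op{H}^*(G/P)\SMod$ of \emph{even Soergel modules} consists of the summands of finite sums of even shifts of the modules
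\begin{equation}\label{eq:BS}
C\otimes_{C^{\sigma_m}}C\otimes_{C^{\sigma_{m-1}}}\cdots\otimes_{C^{\sigma_2}}C\otimes_{C^{\sigma_1}}\KK,
\end{equation}
with scalars restricted to $\op{H}^*(G/P)$.

\begin{proof}[Proof of Theorem~\ref{thm:2}(2)]
We have $\HH\delta=\KK$. By adjunction, $\HH\pi_*M$ is $\HH M$ with restricted scalars. With the classes $c_i$ from the proof of Lemma~\ref{lem:LH}, the projection formula gives $\pi_*\pi^*N=\bigoplus_iN\tw{-n_i}$, that is,
$$\HH\pi^*N=\bigoplus_ic_i\cdot\HH N.$$
For $N=\un$ this says that the $c_i$ form a basis of $C$ over $\op{H}^*(G/P)$. For general $N$ it then says that the natural map $C\otimes_{\op{H}^*(G/P)}\HH N\to\HH\pi^*N$ is bijective. Applying this to the $\pi_\sigma$, we find that $\HH E(\sigma_1,\dots,\sigma_m)$ is the module \eqref{eq:BS}.

Idempotents split in $\sT(G/P)$, since it has infinite sums, and hence they split in the heart. By Proposition~\ref{prop:cover} and Theorem~\ref{thm:2}(1), $\HH$ is therefore an equivalence from the heart onto the even Soergel modules. The heart is pointwise pure, so Theorem~\ref{thm:1}(2) extends this to the triangulated categories.
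\end{proof}

\section{Perverse motives and graded versions}\label{sec:perv}

In this section we prove Theorem~\ref{thm:3}. Let $\sT$ be a standard example and put $\cD=\DMT_\cS(X)$. Gluing \cite[1.4.10]{BBD} gives the perverse t-structure on $\cD$. Here $M\in\cD^{\le0}$ if each $j_s^*M$ is a sum of objects $\un(n)[a]$ with $a\ge d_s$, and $M\in\cD^{\ge0}$ if each $j_s^!M$ is such a sum with $a\le d_s$. Its heart is $\mathcal A=\PMT_\cS(X)$. By \eqref{eq:orth} and d\'evissage, $\bigoplus_n\Hom(M,N(n))$ is finite-dimensional for all $M,N\in\cD$.

Let $\Real$ be the $\ell$-adic realization \cite{Ay,CD} on $X\times_k\bar k$, or the Hodge realization \cite{Dre} in sheaves on $X(\mathbb C)$. It commutes with the six functors, and it sends $\un(n)$ to the constant sheaf once we trivialize the Tate twist. Thus $M\in\cD$ is perverse if and only if $\Real M$ is. The immersions $j_s$ are affine, so $\Delta_s[d_s]$ and $\nabla_s[d_s]$ are perverse by \cite[4.1.3]{BBD}.

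\begin{lemma}\label{lem:proj}
There are objects $P_s\in\mathcal A$, $s\in\cS$, with $\Hom(P_s,\cD^{\le-1})=0$, whose Tate twists generate $\cD$.
\end{lemma}

\begin{proof}
We use induction on the number of strata, with $t$ and $i$ as in \eqref{eq:open}. Put $\Delta=\Delta_t[d_t]$ and $\nabla=\nabla_t[d_t]$. By adjunction we may take $P_t=\Delta$. Let $P'$ be one of the objects already constructed on $Z$. Since $i^!\nabla=0$, the triangle \eqref{eq:open} gives
$$
\Hom(i_*P',\Delta(n)[a])\cong\Hom(P',i^*\nabla(n)[a-1]).
$$
This vanishes for $a\ge2$, because $\nabla$ is perverse. A homogeneous basis of the space $\bigoplus_n\Hom(i_*P',\Delta(n)[1])$ defines a triangle
$$V\to P_s\to i_*P'\to V[1],$$
in which $V$ is a finite sum of Tate twists of $\Delta$. Then $P_s$ is perverse, and the long exact sequence gives $\Hom(P_s,\Delta(n)[a])=0$ for all $a\ge1$. Moreover $i^*P_s=P'$, so $\Hom(P_s,i_*N)=0$ for $N\in\DMT_\cS(Z)^{\le-1}$. Every object of $\cD^{\le-1}$ is filtered by objects of these two kinds. Finally, the Tate twists of $\Delta$ and of the new $P_s$ generate those of the $i_*P'$, and hence $\cD$.
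\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(1)]
Let $\mathcal P$ consist of the finite sums of objects $P_s(n)$. For $P\in\mathcal P$, $M\in\mathcal A$ and $a\ne0$ we have $\Hom(P,M[a])=0$. In particular $P$ is projective in $\mathcal A$. Given $M\in\mathcal A$, choose a morphism $P\to M$ with $P\in\mathcal P$ through which all morphisms $P_s(n)\to M$ factor. Its cokernel receives no nonzero morphism from any shift of any $P_s(n)$, so it is zero. Thus $\mathcal P$ provides enough projectives.

Proposition~\ref{prop:tilt} gives an equivalence $\Hot(\mathcal P)\sira\cD$. Let the complex $P^\bullet$ correspond to $M\in\mathcal A$. Then $\Hom(P,H^aP^\bullet)\cong\Hom(P,M[a])$, naturally in $P\in\mathcal P$. As every object of $\mathcal A$ has a presentation by objects of $\mathcal P$, it follows that $H^0P^\bullet\cong M$ and $H^aP^\bullet=0$ for $a\ne0$. So the fully faithful functor $\Hot(\mathcal P)\to\Der(\mathcal A)$ has $\mathcal A$ in its essential image, and is an equivalence.
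\end{proof}

To prove that $\Real$ is a degrading functor, giving a grading in the sense of \cite[4.3]{BGS}, we must check three things:
\begin{enumerate}
\item[(a)] it is exact and induces $\bigoplus_n\op{Ext}^a(M,N(n))\sira\op{Ext}^a(\Real M,\Real N)$;
\item[(b)] it preserves simple objects and reaches all of them;
\item[(c)] $\mathcal A$ is mixed: its objects have finite length, and the simple ones have weights such that $\op{Ext}^1(L,L')=0$ unless $L'$ has smaller weight than $L$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:3}(2)]
Take $\KK=\mathbb Q_\ell$ or $\KK=\mathbb C$. For $M,N\in\cD$, the map
\begin{equation}\label{eq:real}
\bigoplus_n\Hom(M,N(n))\to\Hom(\Real M,\Real N)
\end{equation}
is bijective. By d\'evissage it suffices to see this for $M=\Delta_s$ and $N=\nabla_t[a]$, where it follows from \eqref{eq:orth} and the acyclicity of affine space. If $\mathcal F\in\op{Perv}_\cS$, then $\mathcal F[1]$ is filtered by objects $\Real\Delta_s[a]$ with $a>d_s$. So \eqref{eq:real} shows that $\Real P$ is projective for $P\in\mathcal P$. The exact functor $\Real$ thus sends resolutions by $\mathcal P$ to projective resolutions, and \eqref{eq:real} gives (a).

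The simple objects of $\mathcal A$ are the Tate twists of the images $L_s$ of $\Delta_s[d_s]\to\nabla_s[d_s]$, by \cite[1.4.26]{BBD}. The $\Real L_s$ are the intersection complexes, which gives (b).

Objects of $\mathcal A$ have finite length because $\Real$ is exact and faithful. For (c) it remains to show that $L_s$ has weight $d_s$ in $\cD$. Over a finite field, $L_s$ realizes on $X$ itself to the intersection complex, which is pure of weight $d_s$ \cite[5.3.2]{BBD}, while $\un\tw n[a]$ realizes to a complex of weight $a$. So all $j_t^*L_s$ have weights $\le d_s$ and all $j_t^!L_s$ have weights $\ge d_s$, as required. On $G/B$ over $\mathbb C$, the decomposition theorem makes $\Real L_y[-d_y]$ a summand of $\Real E_y$. By \eqref{eq:real} and $\op{End}(L_y)=\KK$, some Tate twist of $L_y[-d_y]$ is then a summand of $E_y$. Restriction to $X_y$ shows that this Tate twist is trivial, so $L_y$ has weight $d_y$.

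Finally, the Riemann--Hilbert correspondence and localization \cite{BB} identify $\op{Perv}_{(B)}(G/B;\mathbb C)$ with the category $\mathcal O_0$ of finitely generated, locally $\op{Lie}(B)$-finite $\op{Lie}(G)$-modules on which the centre of the enveloping algebra acts as on the trivial module.
\end{proof}

\appendix

\section{The tilting functor}\label{app}

We recall the standard construction of the tilting functor \cite{Ri,Ke,BK}, which is also the one used in \cite[Appendix B]{SW}. A \emph{dg enhancement} of a triangulated category $\cD$ is a pretriangulated dg category $\mathscr C$ with a triangulated equivalence $H^0\mathscr C\cong\cD$. Homotopy categories of complexes have one. Enhancements pass to full triangulated subcategories and, by Drinfeld's dg quotient \cite[1.6.2]{Dri}, to Verdier quotients, after enlarging the universe if necessary. This justifies the sufficient condition in Theorem~\ref{thm:1}(2).

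\begin{proposition}\label{prop:tilt}
Let $\cD$ be a triangulated category with a dg enhancement $\mathscr C$. Let $\cB\subset\cD$ be a full additive subcategory which generates $\cD$ and satisfies $\Hom(\cB,\cB[a])=0$ for $a\ne0$. Then the inclusion of $\cB$ extends to a triangulated equivalence $\Hot(\cB)\sira\cD$.
\end{proposition}

\begin{proof}
Let $\mathscr B\subset\mathscr C$ be the full dg subcategory on the objects of $\cB$. Let $\tau_{\le0}\mathscr B$ be its dg subcategory which keeps all morphisms of negative degree and the closed morphisms of degree zero. By hypothesis, both dg functors
$$\cB=H^0\mathscr B\longleftarrow\tau_{\le0}\mathscr B\longrightarrow\mathscr B$$
are quasi-equivalences. So they induce equivalences between the homotopy categories of finite one-sided twisted complexes \cite{BK}. On the left, where all morphisms have degree zero, this category is $\Hot(\cB)$. On the right it is the triangulated subcategory of $\cD$ generated by $\cB$, which is $\cD$.
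\end{proof}

\end{document}
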